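# Exact lower current large deviations for zero-range processes on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lower large deviations of the current for totally asymmetric zero-range processes with concave current-density relation on a large ring. The scaled cumulant generating function converges to the difference of two fugacities, which are fixed by a single equation for the partition function. This proves the variational characterization by travelling waves and condensed states that Chleboun, Grosskinsky and Pizzoferrato obtained heuristically, and solves it in closed form. The proof requires neither integrability nor monotone rates, and covers condensing processes at all densities. Below the critical density, a dynamic transition occurs exactly when the partition function is finite at the critical fugacity. This includes processes that never condense in the stationary state.

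## 1 Introduction

In a driven lattice gas on a ring, the current can often be lowered at a cost per unit time that does not grow with the system size. Microscopically, this cost is encoded in the principal eigenvalue of a tilted generator. For the totally asymmetric simple exclusion process (TASEP) the eigenvalue is known from the Bethe ansatz [3, 4, 5]. Among zero-range processes (ZRPs), exact results exist for the integrable $q$-boson rates [6, 7] and for open boundaries [8].

Macroscopically, the cost is attributed to a non-entropic shock. This is the theory of Jensen and Varadhan [9, 10], developed further in [11] and completed for the TASEP by Quastel and Tsai [12] using determinantal formulas. Bodineau and Derrida [13] observed that it reproduces the Bethe ansatz result on the ring.

Chleboun, Grosskinsky and Pizzoferrato [1] applied this picture to totally asymmetric ZRPs (TAZRPs) with concave flux. They predicted that the rate function is the minimal cost of a travelling wave or, for condensing processes, the convex hull of this cost and that of a static condensate. Their argument, and its extension in [2], is heuristic. It assumes that the Jensen-Varadhan functional applies and that no other strategy is cheaper. Condensing processes are not attractive, so even the hydrodynamic limit with shocks [14] is not available for them.

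In this paper we prove the prediction of [1] and go beyond it in three ways. We solve the variational problem for general rates, we include supercritical densities, and we find the exact criterion for the dynamic transition, which is weaker than stationary condensation. To our knowledge, this is the first rigorous derivation of the Jensen-Varadhan cost for non-attractive particle systems.

The upper bound uses conditional entropies weighted by a function of the microscopic height. Microscopic entropy balances go back to [9, 10, 15], and pairing entropy with height is inspired by compensated compactness and interaction functionals [16, 17]. For the lower bound we create the unstable shock by time reversal, as in [9, 11]. The new step there is to show that a stable shock leaves its surroundings in equilibrium in total variation, so that both shocks can be joined on a ring.

Section 2 fixes notation. Section 3 states and proves the general results, and Section 4 applies them to the examples of [1]. Auxiliary estimates and the treatment of unbounded rates are in the Appendix.

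## 2 Definitions and Setting

### 2.1 TAZRP on a ring

We consider $N$ particles on $\mathbb Z/L\mathbb Z$ with generator
$$\mathcal Lf(\eta)=\sum_xu(\eta_x)\,[f(\eta-\delta_x+\delta_{x+1})-f(\eta)],$$
where $u(0)=0$ and $u(k)>0$ for $k\ge1$. The stationary product measures have marginals
$$\nu_\phi(k)=\frac{w(k)\phi^k}{z(\phi)},\qquad w(k)=\prod_{i=1}^k\frac1{u(i)},\qquad z(\phi)=\sum_{k\ge0}w(k)\phi^k .$$
Let $\phi_c$ be the radius of convergence of $z$, let $R(\phi)=\phi z'(\phi)/z(\phi)$ be the density, and let $\rho_c=R(\phi_c-)$. The flux $J$ is the inverse of $R$, extended by $J(\rho)=\phi_c$ for $\rho\ge\rho_c$.

### 2.2 Current large deviations

Let $Y_x(t)$ count the jumps across the bond $(x,x+1)$ up to time $t$. The empirical current is $\mathcal J^L(t)=(Lt)^{-1}\sum_xY_x(t)$. Its scaled cumulant generating function and rate function are
$$\lambda^L(\theta)=\lim_{t\to\infty}\frac1t\ln\mathbb E\,e^{-\theta t\mathcal J^L(t)},\qquad I^L(j)=\sup_{\theta\in\mathbb R}\{-\theta j-\lambda^L(\theta)\}.$$
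Lower deviations correspond to $\theta>0$. Since $|Y_x-Y_0|\le N$, we may replace $t\mathcal J^L(t)$ by $Y_0(t)$. We let $L\to\infty$ with $N/L\to\rho\in(0,\infty)$, under one of two assumptions.

- **(A)** $J$ is concave, $0<\phi_c<\infty$, and $|u(k)-\phi_c|\le Ck^{-\alpha}$ for some $\alpha\in(0,1)$.
- **(B)** $u$ is non-decreasing and concave on $\{0,1,\dots\}$, and not linear.

In both cases $J$ is strictly concave on $[0,\rho_c)$. Under (B) this is proved in [18]. Under (A) it holds because $R$ is analytic, and is linear only if $u$ is.

### 2.3 Generic examples

The unbounded rates $u(k)=k+d$ and $u(k)=((k+1)^\gamma-1)/\gamma$ of [1] satisfy (B). The rates $u(k)=1+b/k$ with $b\ge0$ satisfy (A). Indeed, if $u$ is non-increasing on $k\ge1$, then $w$ is log-convex. By Kaluza's theorem [19], $1-1/z$ then has non-negative Taylor coefficients. Hence so does $R$, which is therefore convex.

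### 2.4 The Jensen-Varadhan functional

A step profile with fugacities $\phi<\phi'$ and mean density $\rho$ travels at speed $v=(\phi'-\phi)/(R(\phi')-R(\phi))$ and carries the current $j=\phi+v(\rho-R(\phi))$. After an integration by parts, its cost as defined in [1] is
$$F(\phi,\phi')=\int_\phi^{\phi'}\big[s-j-v(R(s)-\rho)\big]\frac{ds}s .\tag{1}$$
The travelling wave cost $E_{tw}(j)$ is the infimum of $F$ over all such profiles with current $j$. For $\phi_c<\infty$, the condensed cost is
$$E_c(j)=\phi_c\Psi(j/\phi_c),\qquad\Psi(y)=y\ln y-y+1 .$$

## 3 General results

Define
$$\bar R(\phi,\phi')=\frac{\ln z(\phi')-\ln z(\phi)}{\ln\phi'-\ln\phi},$$
the average of $R$ over $[\phi,\phi']$ with respect to $ds/s$. For $\theta>0$ set
$$\phi_2(\theta)=\sup\{\phi<\phi_c:\ \bar R(e^{-\theta}\phi,\phi)\le\rho\},\qquad\phi_1(\theta)=e^{-\theta}\phi_2(\theta).\tag{2}$$

**Theorem 1.** *Under (A) or (B), for all $\rho>0$ and $\theta>0$,*
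$$\lim_{L\to\infty}\lambda^L(\theta)=\phi_1(\theta)-\phi_2(\theta).$$

Let $\theta_c=\inf\{\theta>0:\phi_2(\theta)=\phi_c\}$. If $z(\phi_c-)=\infty$ then $\theta_c=\infty$, and if $\rho\ge\rho_c$ then $\theta_c=0$. Otherwise $\theta_c$ is the unique positive root of $\bar R(e^{-\theta}\phi_c,\phi_c)=\rho$. For $\theta<\theta_c$ we have $\bar R(\phi_1,\phi_2)=\rho$, and we write
$$\rho_i=R(\phi_i),\qquad v=\frac{\phi_2-\phi_1}{\rho_2-\rho_1},\qquad j_\theta=\phi_1+v(\rho-\rho_1).$$
Finally let $j_{min}=\lim_{\theta\to\infty}(\phi_2-\phi_1)/\theta$, which is $0$ for bounded rates.

**Corollary 2.** *For $0<j<J(\rho)$ with $j\ne j_{min}$,*
$$\lim_{L\to\infty}I^L(j)=I(j):=\sup_{\theta>0}\{\phi_2(\theta)-\phi_1(\theta)-\theta j\}.$$
*For these $j$, $I=E_{tw}$ if $\theta_c=\infty$, and $I=E_c$ if $\theta_c=0$. If $0<\theta_c<\infty$, then $I$ is the lower convex hull of $E_{tw}$ and $E_c$, and*
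$$I(j)=\begin{cases}E_c(j),&j\le j_*,\\ \phi_c-j_*-\theta_cj,&j_*\le j\le j^B,\\ E_{tw}(j),&j>j^B,\end{cases}\tag{3}$$
*where*
$$j_*=e^{-\theta_c}\phi_c,\qquad j^B=j_*+(\phi_c-j_*)\frac{\rho-R(j_*)}{\rho_c-R(j_*)} .$$

We deduce the corollary in Section 3.1. Theorem 1 is proved under (A) in Sections 3.2–3.5, and under (B) in Appendix A.4.

### 3.1 Travelling wave profiles

As $\theta\to0$, $(\phi_2-\phi_1)/\theta\to J(\rho)$. So for $j_{min}<j<J(\rho)$ and large $L$, the concave function $-\theta j-\lambda^L(\theta)$ has its maximum in a fixed interval $[0,\theta_0]$. There the monotone functions $\lambda^L$ converge uniformly, so $I^L(j)\to I(j)$. For $j<j_{min}$ we have $\liminf I^L(j)\ge I(j)=\infty$.

By concavity, the integrand in (1) is non-negative on $[\phi,\phi']$ and non-positive elsewhere. Integrating it over $[\phi_1(\theta),\phi_2(\theta)]$ instead gives, for every $\theta$,
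$$F(\phi,\phi')\ge\phi_2-\phi_1-\theta j-v\theta\big(\bar R(\phi_1,\phi_2)-\rho\big)\ge\phi_2-\phi_1-\theta j .$$
Hence $E_{tw}\ge I$. The same argument with $v=0$ and $(\phi,\phi')=(j,\phi_c)$ gives $E_c\ge I$.

For $\theta<\theta_c$, equality holds at $(\phi,\phi')=(\phi_1,\phi_2)$. So this pair is optimal and $E_{tw}(j_\theta)=I(j_\theta)$. It also follows that $j_\theta$, which is continuous in $\theta$, is the slope of the concave function $\phi_2-\phi_1$. It decreases from $J(\rho)$ to $j^B$, or to $j_{min}$ if $\theta_c=\infty$.

For $\theta\ge\theta_c$, equality holds for $E_c$ at $j=\phi_1(\theta)$. Thus the supporting line of slope $-\theta_c$ touches $I$ at both $j_*$ and $j^B$. This proves Corollary 2.

### 3.2 Condensed states

Let $\theta\ge\theta_c$. Modify the process so that site $0$ emits at rate $\phi_1$ whenever it is occupied. In the new stationary state the other sites have law $\nu_{\phi_1}^{\otimes(L-1)}$, conditioned to hold at most $N$ particles. Since $R(\phi_1)<\rho$, we have $\eta_0\to\infty$ in probability. The current therefore tends to $\phi_1$, and the relative entropy per unit time tends to $E_c(\phi_1)$. The entropy inequality gives
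$$\liminf\lambda^L(\theta)\ge-\theta\phi_1-E_c(\phi_1)=\phi_1-\phi_c ,$$
which is the lower bound of Theorem 1 in this regime.

### 3.3 The cost of slowing down the current

For the rest of Section 3 we choose the time unit so that $\phi_c=1$. Then $|\ln w(k)|\le Ck^{1-\alpha}$. The constants $C,c>0$ may change from line to line, and we do not display the rounding of lengths to integers. The standard facts (P1)–(P4) and the propagation speed $\kappa$ are in Appendix A.1. The Dirichlet forms $D_x$ and the estimates (E1)–(E4) are in Appendix A.2.

**Proposition 3.** *Fix $0<\phi_1<\phi_2<1$ and $C_0<\infty$, and put $\theta=\ln(\phi_2/\phi_1)$, $\rho=\bar R(\phi_1,\phi_2)$. Start the sites $-\kappa n<x\le0$ from a configuration $\eta$ with at most $C_0n$ particles. Particles jump with rates $u$, and may be fed into the leftmost site in any non-anticipating way. Then for large $n$ and all $t\le n$,*
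$$\mathbb E\,e^{-\theta Y_0(t)}\le\exp\{\theta d-(\phi_2-\phi_1)t+n^{1-c}\},\qquad d=\max_{0\le y\le\kappa n}\sum_{-y<x\le0}(\rho-\eta_x).$$

*Proof of the upper bound in Theorem 1.* Take $\phi_2'<\phi_2(\theta)$ and $\phi_1'=e^{-\theta}\phi_2'$, so that $\bar R(\phi_1',\phi_2')<N/L$ for large $L$. Define periodic heights by $H_0=Y_0$ and $H_{x-1}-H_x=\eta_x-N/L$, and let $\underline H=\min_xH_x$. At the bond $x$, the quantity $d$ is at most $H_x-\underline H$. Apply the proposition with $n=L/(2\kappa)$ and sum over $x$:
$$\mathbb E_\eta\, e^{-\theta(\underline H(n)-\underline H(0))}\le L\,e^{-(\phi_2'-\phi_1')n+o(n)}\quad\text{for all }\eta .$$
Iterating gives $\limsup\lambda^L(\theta)\le\phi_1'-\phi_2'$. Now let $\phi_2'\uparrow\phi_2(\theta)$. ∎

Concavity enters Proposition 3 through a one-site inequality. The number $A=\rho\ln\phi_i-\ln z(\phi_i)$ is the same for $i=1,2$. For a measure $\sigma$ on $\mathbb N$ of mass $|\sigma|$, put
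$$\mathsf S(\sigma)=\sum_k\sigma(k)\ln\frac{\sigma(k)}{|\sigma|\,w(k)}-A|\sigma| .$$
For a probability law $P$, let $P^K$ be the law of $k\wedge K$, and put
$$\hat\phi=\sum_ku(k)P(k),\qquad\mathcal I(P)=\sum_k\Big(\sqrt{u(k+1)P(k+1)}-\sqrt{\hat\phi P(k)}\Big)^2 .$$
Let $\bar\jmath=(\phi_2-\phi_1)/\theta$. Jensen's inequality gives $\bar\jmath<J(\rho)$. For $j\in\{0,\bar\jmath\}$ set $\beta_i=\phi_i-1-j\ln\phi_i$. Then $\beta_1\le\beta_2\le0$ and $\beta_2-\beta_1=\phi_2-\phi_1-\theta j$.

**Lemma 4.** *Let $K$ be large and let $r$ be the mean of $P^K$. Then for $i=1,2$,*
$$(\hat\phi-j)\,\mathsf S(P^K)-(r-\rho)\Psi(\hat\phi)\ge\beta_i(r-\rho)-C\big(K\sqrt{\mathcal I(P)}+1/K\big).$$

*Proof.* Let $h(r)=r\ln J(r)-\ln z(J(r))$, so that $h'=\ln J$. Every law with mean $r$ has $\mathsf S\ge h(r)-A$, with equality for the laws $\nu_\phi$. For $r\neq\rho$ put $V=(J(r)-j)/(r-\rho)$ and $U=V(h-A)-\Psi(J)$. Then
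$$U(\rho_i)=\beta_i,\qquad U'=V'\,\big[\rho\ln J-\ln z(J)-A\big].$$
Concavity and $j<J(\rho)$ give $V'<0$. The bracket is positive on $(\rho_1,\rho_2)$ and negative outside $[\rho_1,\rho_2]$. Hence $U\le\beta_1$ for $r<\rho$ and $U\ge\beta_2$ for $r>\rho$. So for all $r\ge0$ and $i=1,2$,
$$(J(r)-j)(h(r)-A)-(r-\rho)\Psi(J(r))\ge\beta_i(r-\rho).\tag{4}$$

Fix $r_0\in(\rho_2,\rho_c)$. For $r\ge r_0$ we have $U(r)\ge U(r_0)>\beta_2$ and $|h(r)-A|\le C(r-\rho)$. So there is a small $\epsilon>0$ with the following property: whenever $J(r)\ge1-2\epsilon$, (4) remains true with $J(r)$ replaced by any number in $[1-\epsilon,1+\epsilon]$.

If $\hat\phi\le1-\epsilon$, then $\|P-\nu_{\hat\phi}\|_1\le C\sqrt{\mathcal I}$ by (E4). The claim follows from (4) at $R(\hat\phi)$, since $\nu_{\hat\phi}$ has exponential tails. If $\mathcal I$ exceeds a fixed constant, the claim holds because all terms are $O(K)$.

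It remains to show that $\hat\phi>1-\epsilon$, small $\mathcal I$ and large $K$ force $\hat\phi\le1+\epsilon$ and $J(r)\ge1-2\epsilon$. Take a sequence with $\mathcal I\to0$, $K\to\infty$, $\hat\phi\to\phi$ and $P\to P_\infty$ pointwise. Then $u(k+1)P_\infty(k+1)=\phi P_\infty(k)$, and so $\phi=|P_\infty|\phi+1-|P_\infty|$. If $|P_\infty|<1$, then $\phi=1$ and $r\to\infty$. Otherwise $P_\infty=\nu_\phi$, $\phi\le1$ and $\liminf r\ge R(\phi)$. ∎

*Proof of Proposition 3.* By (P1) we may replace the input by one extra site on the left that initially holds $2n$ particles. We also add $n/\rho$ empty sites on the right, with free exit. The sites are now $x_-<x\le x_+$. Define heights for $x_-\le x\le x_+$ by
$$H_0=d+Y_0,\qquad H_{x-1}-H_x=\eta_x-\rho .$$
They are non-negative and non-decreasing in time, and $H_{x_\pm}\ge n$. They are functions of the configuration, because $H_{x_-}$ is constant. Set
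$$G=n^{1-\alpha/10},\qquad K=n^{\alpha/100},\qquad\Delta=n^{1-c_0},$$
where $c_0>0$ is small and will be chosen last. We may assume that $t$ is a multiple of $\Delta$.

*Step 1: conditioning.* Define a continuous level $M$ with $M(0)=0$ on successive time intervals of length $\Delta$. If $\min_xH_x$ at the end of an interval is at most $M-\Delta$, with $M$ evaluated at its start, then $M$ is constant on that interval. Otherwise $\dot M=\bar\jmath$ on it. By monotonicity and induction,
$$\min_xH_x\le M-\Delta\ \text{ whenever }\dot M=0,\qquad M(t)\le H_0(t)+2\Delta.\tag{5}$$

Refine these intervals to a grid of mesh about $e^{-\sqrt n}$. At grid times, a site becomes *marked* if $\eta_x\ge G$ and becomes unmarked if $\eta_x\le G/2$. At most $Cn/G$ sites are marked at once, and each unmarking requires $G/2$ jumps out of a marked site. By Poisson tail bounds, the following holds outside an event of probability $e^{-2n}$. No bond has more than $G/4$ jumps in one grid interval, and marks change at most $C(n/G)^2$ times. Then marked sites always have $\eta_x\ge G/4$, and unmarked sites have $\eta_x\le2G$.

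Split this good event according to $M$ and the history of the marks. There are at most $e^{n^{0.8}}$ pieces $\mathcal E$. By (5), it suffices to show for each piece that
$$-\ln\mathbb P(\mathcal E)\ge(\phi_2-\phi_1)t-\theta M(t)-n^{1-c}.\tag{6}$$
We may assume $-\ln\mathbb P(\mathcal E)\le n$. From now on $E$ denotes expectation given $\mathcal E$, so $M$ and the marks are deterministic.

Let $\mu$ be the conditioned law at the current time, and let $q_x(\eta)$ be the conditioned jump intensity at $x$ given the current configuration. Since $\mathcal E$ depends only on grid times, each $\mu(\eta)$ is smooth between them, and is either positive or identically zero there. This justifies the derivatives below.

*Step 2: cost and Dirichlet form.* Let $\Gamma_x=u(\eta_x)\Psi(q_x/u(\eta_x))$. By Girsanov's formula and Jensen's inequality,
$$\int_0^t\sum_xE\,\Gamma_x\le-\ln\mathbb P(\mathcal E).\tag{7}$$
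Apply $q\ln y\le2u\Psi(q/u)+2u(\sqrt y-1)$ to the time derivative of $E\ln(\mu/\prod_xw(\eta_x))$, and telescope over $x$. The derivative is at most $2\sum E\Gamma_x-\sum D_x+1$, and the entropy itself is $O(n)$. With the notation $\langle X\rangle=n^{-2}\int_0^t\sum_xEX_x$, we obtain
$$\langle\Gamma\rangle+\langle D\rangle\le C/n,\qquad\langle(1+\eta)(1+q)\rangle\le C.\tag{8}$$
The second bound uses $q_x\le C+\Gamma_x$ and $\eta_x\le Cn$.

*Step 3: a weighted entropy.* Let $\mathcal F_x=\sigma(H_y:y\ge x)$, so that $\mathcal F_{x-1}=\mathcal F_x\vee\sigma(\eta_x)$. Let $P_x$ be the law of $\eta_x$ given $\mathcal F_x$, and put
$$\hat\phi_x=E[u(\eta_x)|\mathcal F_x],\qquad\hat q_x=E[q_x|\mathcal F_x],\qquad\sigma_x(k)=E[q_x1_{\eta_x=k+1}|\mathcal F_x],$$
with $\hat q_{x_-}=0$. Take a non-increasing $\chi$ that equals $1$ on $(-\infty,-\Delta]$ and $0$ on $[0,\infty)$, with $|\chi'|\le C/\Delta$ and $|\chi''|\le C/\Delta^2$. Define
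$$\varphi_x=\chi(H_x-M),\quad\varphi_x^+=\chi(H_x+1-M),\quad p_x=-\chi'(H_x-M),$$
$$\mathcal V=\sum_{x\text{ unmarked}}E[\varphi_x\mathsf S(P_x)].$$
Each summand is $E[\varphi_xs_x]$ with $s_x=\ln(P_x(\eta_x)/w(\eta_x))-A$. The explicit time derivative of $s_x$ has conditional mean zero given $\mathcal F_x$. The jumps contribute as follows.

A jump across a bond $y>x$ changes neither $\varphi_x$ nor $\eta_x$. By Gibbs' inequality, the mean of $s_x$ after the jump only increases if the new $P_x$ is replaced by the law of $\eta_x$ given $\mathcal F_x$ and the occurrence of the jump. The contribution is therefore at most
$$E\Big[\varphi_xq_y\ln\frac{E[q_y|\mathcal F_{x-1}]}{E[q_y|\mathcal F_x]}\Big]\le\Gamma_y^{x-1}-\Gamma_y^x,\qquad\Gamma_y^x:=E\Big[u(\eta_y)\Psi\Big(\frac{E[q_y|\mathcal F_x]}{u(\eta_y)}\Big)\Big].$$
Here we used $0\le\varphi_x\le1$ and the conditional Jensen inequality.

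For the bond $x$, Gibbs' inequality and $w(k-1)=u(k)w(k)$ bound the contribution by
$$E[(\varphi_x^+-\varphi_x)\mathsf S(\sigma_x)]+\Gamma_x^{x-1}+E[\varphi_x(1-\hat\phi_x-\Psi(\hat q_x))].$$

A jump across the bond $x-1$ changes $s_x$ by $\ln y$, where $y=u(\eta_x+1)P_x(\eta_x+1)/P_x(\eta_x)$. Since $q\ln y\le\Psi(q)+y-1$ and $E[y|\mathcal F_x]\le\hat\phi_x$, it contributes at most $E[\varphi_x(\Psi(\hat q_{x-1})+\hat\phi_x-1)]$.

We sum by parts in $x$. This leaves a term $E[\varphi_x\Psi(\hat q_x)]$ at each marked site, which is at most $\Gamma_x^{x-1}+E[q_x\ln u(\eta_x)+1-u(\eta_x)]$. The increments $\Gamma_y^{x-1}-\Gamma_y^x$ are non-negative and telescope. Hence
$$\begin{aligned}\dot{\mathcal V}\le{}&\sum_xE\Gamma_x+CG^{-\alpha}\sum_{\text{marked}}E[1+q_x]\\&+\sum_{\text{unmarked}}E\big[(\varphi_x^+-\varphi_x)\mathsf S(\sigma_x)+p_x\dot M\,\mathsf S(P_x)+(\varphi_x-\varphi_{x-1})\Psi(\hat q_{x-1})\big].\end{aligned}\tag{9}$$
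We now expand $\chi$ to first order, using (8) and $\Psi(\hat q_x)\le C+CE[\Gamma_x|\mathcal F_x]$. Up to a time-integrated error $O(n^2G/\Delta^2)$, the last line is $-\sum_{\text{unmarked}}E[p_xT_x]$, where
$$T_x=\mathsf S(\sigma_x)-\dot M\,\mathsf S(P_x)-(\eta_x-\rho)\Psi(\hat q_{x-1}).$$

*Step 4: local equilibrium.* Call $X$ negligible if $\langle|X|1_{\text{unmarked}}\rangle\le Cn^{-c}$, with $c$ independent of $c_0$. We claim that $T_x-\tilde T_x$ is negligible, where
$$\tilde T_x=(\hat\phi_x-\dot M)\,\mathsf S(P_x^K)-(\eta_x\wedge K-\rho)\Psi(\hat\phi_x).$$
The leftmost $K+1$ sites contribute $O(KG/n)$ and can be ignored.

(i) By (E2), $|E[\hat\phi_x(\hat\phi_{x-1}-\hat\phi_x)]|\le C\sqrt{D_{x-1}}$. Telescoping $E\hat\phi_x^2$ and then using (E3) gives
$$\langle(\hat\phi_{x-1}-\hat\phi_x)^2\rangle\le Cn^{-1/2},\qquad\langle\mathcal I(P_x)\rangle\le Cn^{-1/4}.\tag{10}$$

(ii) We have $|q_x-u(\eta_x)|\le C(\sqrt{\Gamma_x}+\Gamma_x)$. So by (8) and (10), $\|P_x-P_x^K\|_1$ and $\|\sigma_x-\hat\phi_xP_x^K\|_1$ are negligible. The usual continuity bound for Shannon entropy on $Cn$ points gives
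$$|\mathsf S(\sigma)-\mathsf S(\sigma')|\le C\sum_k|\sigma-\sigma'|(k)\,(\ln n+k^{1-\alpha})+C|\sigma'|/n .$$
By Hölder's inequality and (8), the entropy terms of $T_x$ and $\tilde T_x$ differ negligibly.

(iii) With $\gamma=E[\Gamma_{x-1}|\mathcal F_{x-1}]$ we have $|\Psi(\hat q_{x-1})-\Psi(\hat\phi_{x-1})|\le C(\gamma^{1/4}+\gamma)$. On unmarked sites $\langle(1+\eta_x)\gamma\rangle\le CG/n$. So $\hat q_{x-1}$ can be replaced by $\hat\phi_{x-1}$. By (10), $K|\Psi(\hat\phi_{x-1})-\Psi(\hat\phi_x)|$ is also negligible.

(iv) It remains to treat $\Xi\,\Psi(\hat\phi_{x-1})$, where $\Xi=(\eta_x-K)_+\wedge2G$. Note that $\langle\Xi\rangle\le C$ and $\langle\Xi^2\rangle\le CG$. Let $\bar u$ be the average of $u(\eta_y)$ over $x-K\le y<x$, and let $f=\Xi(\bar u-1)$. Up to $O(K^{-\alpha}E\eta_x)$, the average of $\mu^y(f)$ over these $y$ is $E[\bar uf]$, and $\mu^x(f)$ is $Ef$. So (E1) and (E2) give
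$$\langle\Xi(\bar u-1)^2\rangle+\big\langle\Xi\,|\hat\phi_{x-1}-E[\bar u|\mathcal F_{x-1}]|\big\rangle\le CK^{-\alpha}+CK\sqrt{G/n}.$$
Since $\Psi(\hat\phi)\le C|\hat\phi-1|$, the claim follows.

*Step 5: conclusion.* Let $i(x)=2$ if $\varphi_y=1$ for some $y\ge x$, and $i(x)=1$ otherwise. This index is $\mathcal F_x$-measurable. Apply Lemma 4 given $\mathcal F_x$, with $j=\dot M$ and $i=i(x)$. Since $\beta_i\le0$, it shows that $E[\tilde T_x|\mathcal F_x]\ge\beta_{i(x)}E[\eta_x-\rho|\mathcal F_x]$ up to a negligible error.

We replace $p_x(\eta_x-\rho)$ by $\varphi_x-\varphi_{x-1}$ again. Marked sites may be added to the sum, since there $\beta_i(\varphi_x-\varphi_{x-1})\le0$. Up to a time-integrated error $O(n^{2-c}/\Delta+n^2G/\Delta^2)$, we get
$$\sum_{\text{unmarked}}E[p_xT_x]\ge E\sum_x\beta_{i(x)}(\varphi_x-\varphi_{x-1})=\phi_2-\phi_1-\theta\dot M .\tag{11}$$
For the equality, recall that $\varphi_{x_\pm}=0$. If $\dot M=0$, then $\varphi$ attains $1$ by (5), and the sum is $\beta_2-\beta_1$. If $\dot M=\bar\jmath$, then $\beta_1=\beta_2$ and both sides vanish.

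We have $\mathcal V(0)=0$, and each change of a mark changes $\mathcal V$ by $O(n^{1-\alpha})$. At the final time we use $\mathsf S(P_x)\ge\ln\phi_2\,E[\eta_x-\rho|\mathcal F_x]$ together with
$$\sum_{\text{unmarked}}\varphi_x(\eta_x-\rho)\le\sum_x\int_{H_x-M}^{H_{x-1}-M}\chi+\frac{CnG}\Delta=\frac{CnG}\Delta .$$
This gives $\mathcal V(t)\ge-CnG/\Delta$. For small $c_0$ all errors are $O(n^{1-c})$. Integrating (9) and inserting (7) and (11) proves (6). ∎

### 3.4 Stable shocks

Fix $\theta<\theta_c$. Strict concavity gives $J'(\rho_2)<v<J'(\rho_1)$. Let $vn$ be a large integer and $m=(\kappa+3v)n$. We consider the segment $(-m,m]$ with Poisson input of rate $\phi_1$ and free exit. Let $\nu^y$ be the product law with fugacity $\phi_1$ on $x\le y$ and $\phi_2$ on $x>y$.

Let $\mathbb E^*$ refer to the process in which particles jump to the left and enter on the right at rate $\phi_2$. For a path functional $Z\ge0$ on $[0,t]$, let $Z^*$ be its value on the time-reversed path. Then
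$$\mathbb E_{\nu^0}[Z;\eta(t)=\eta]=\nu^0(\eta)\,\mathbb E^*_\eta\big[Z^*e^{(\phi_2-\phi_1)t-\theta Y_0(t)}\big].\tag{12}$$
Indeed, the total jump rates of the two processes differ by $\phi_2-\phi_1$. Under $\nu^0$ the flow of each jump equals that of its reversal, except for a factor $e^{-\theta}$ at the bond $0$. Formula (12) is a relative of the generating function identity in [20].

Let $W=\lfloor n^{2/3}\rfloor$. A law $\pi$ on the window $(-\ell,\ell]$ is *admissible* if $W\le\ell\le n^{1-c}$ and its particle number is uniform on $\lfloor(\rho_1+\rho_2)\ell\rfloor+\{0,\dots,W-1\}$. We start from $\nu^0$ with the window law replaced by $\pi$. The density $g$ of this initial law with respect to $\nu^0$ is at most $e^{C\ell}$. Let $\mu_t$ be the law at time $t$.

**Proposition 5.** *There is $\ell_0\le n^{1-c}$ such that $D(t):=\sum_{|x-vt|>\ell_0}D_x(\mu_t)$ satisfies $\int_0^nD(t)\,dt\le n^{1-c}$.*

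*Proof.* We have $\nu^y/\nu^0=\exp\{\theta\sum_{0<x\le y}(\rho-\eta_x)\}$. By (12) and the mirror image of Proposition 3, $\mu_t\le e^{n^{1-c}}\sum_y\nu^y$ on configurations with at most $C_0n$ particles. Under each $\nu^y$, partial sums deviate from their means by $n^{1-c'}$ with probability at most $e^{-cn^{1-2c'}}$. So for small $c'$, at all integer times the configuration is that close to some step profile.

By (P1) and (P2), the output agrees with a Poisson process of rate $\phi_2$ with overwhelming probability. Conservation of mass then places the step at $vt$. Hence, with probability $1-O(n^{-10})$ and for all $t\le n$,
$$\text{all partial sums and all }Y_x(t)\text{ are within }Cn^{1-c'}\text{ of their values for the step at }vt.\tag{13}$$

The time-reversed process is Markov. Its relative entropy rate at the bond $x$, with respect to leftward jumps at rates $u$, is
$$\Gamma_x^*=\sum_\xi\mu_t^{x+1}\,\Psi(\mu_t^x/\mu_t^{x+1})\ge D_x(\mu_t).$$
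Let $\mathcal H_t$ be the relative entropy of $\mu_t$ with respect to $\nu^0$. By (12), the density $\mu_t/\nu^0$ is bounded. The forward equation, with the dissipation at the two boundaries dropped, gives
$$\int_0^n\sum_x\Gamma_x^*\le\mathcal H_0-\mathcal H_n+(\phi_2-\phi_1)n-\theta\,\mathbb EY_0(n).$$
Here $\mathcal H_0\le C\ell$ and $\mathcal H_n\ge E_{\mu_n}\ln(\nu^{vn}/\nu^0)$. By (13), the right side is at most $Fn+n^{1-c}$, where $F=\phi_2-\phi_1-\theta j_\theta$.

We show that the bonds near the shock exhaust this bound. Let $n'=n^{1-c'/2}$, and follow the reversed process from time $t+n'$ back to $t>0$. By (13), the bond $\lfloor vt\rfloor$ has $\phi_1n'$ crossings and $d=(\rho-\rho_1)vn'$, up to $O(n^{1-c'})$. Compare with the process that has rates $u$ on the $\kappa n'$ sites upstream of this bond, and the reversed rates elsewhere. Proposition 3 applies to it at scale $n'$. By the entropy inequality, these sites contribute at least
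$$Fn'-Cn^{1-c'}-(n')^{1-c}$$
to $\int_t^{t+n'}\sum_x\Gamma^*_x$. Summing over consecutive intervals proves the claim with $\ell_0=Cn'$. ∎

**Proposition 6.** *There is $\ell_1\le n^{1-c}$ such that the following holds uniformly in $t\le n$. Under $\mu_t$, the joint law of $(\eta_x)_{|x-vt|\ge2\ell_1}$ and $\sum_x\eta_x\bmod W$ is within $o(1)$ in total variation of $\nu^{\lfloor vt\rfloor}\otimes\mathrm{uniform}$.*

*Proof.* Call $\sum_x\eta_x\bmod W$ the label. Let $\nu=\nu^{\lfloor vt\rfloor}\otimes\mathrm{uniform}$ and $\bar\mu=(\mu_t+\nu)/2$, as laws of configuration and label. By convexity, $D_x(\bar\mu)\le D_x(\mu_t)$ for $x\ne\lfloor vt\rfloor$.

Take $\ell_1=n^{1-c_1}\gg\ell+\ell_0$, and cuts $a<vt<a'$ at distances between $\ell_1$ and $2\ell_1$ from $vt$. Let $\omega$ consist of the label and the $\eta_x$ with $x\le a$ or $x\ge a'$. Let $f\ge1/2$ be the density of $\omega$ under $\bar\mu$ with respect to $\nu$. Define
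$$\mathcal A(a,a')=E_\nu\sqrt f,\qquad\nabla_1=\mathcal A(a,a')-\mathcal A(a+1,a'),\qquad\nabla_2=\mathcal A(a,a')-\mathcal A(a,a'-1),$$
$$\hat\phi_1=E_{\bar\mu}[u(\eta_{a+1})|\omega],\qquad\hat\phi_2=E_{\bar\mu}[u(\eta_{a'-1})|\omega],\qquad\mathcal Q_i=\tfrac12E_\nu\Big[\sqrt f\,\big(\hat\phi_i^{1/2}-\phi_i^{1/2}\big)^2\Big].$$
The following lemma is proved in Appendix A.3. It says that the Hellinger affinity $\mathcal A$ is transported at the characteristic speeds.

**Lemma 7.** *With the other cut fixed, the sums $\sum_a|\mathcal Q_1-J'(\rho_1)\nabla_1|$ and $\sum_{a'}|\mathcal Q_2-J'(\rho_2)\nabla_2|$ are at most $C$. If $D(t)\le n^{-\gamma}$ with $\gamma\in(0,1)$, they are at most $Cn^{-c}$, where $c$ depends only on $\gamma$.*

The two laws of $\omega$ solve forward equations with the same rates, except that arrivals at $a'$ have rate $\hat\phi_2$ under $\bar\mu$ and $\phi_2$ under $\nu$. A common transition $\omega\to\omega'$ of rate $q$ contributes
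$$\tfrac12q\,\nu(\omega)\big(\sqrt{f(\omega)}-\sqrt{f(\omega')}\big)^2\big/\sqrt{f(\omega')}\ \ge0$$
to $\partial_t\mathcal A$. By the arithmetic-geometric mean inequality, the arrivals at $a'$ contribute at least $-\mathcal Q_2$.

The departures from $a$ contribute exactly $\mathcal Q_1$, with $\hat\phi_1$ replaced by $\tilde\phi=\phi_1f(\omega+\delta_a)/f(\omega)$. The measures $\tilde\phi\bar\mu$ and $\hat\phi_1\bar\mu$ on $\omega$ are marginals of $\bar\mu^a$ and $\bar\mu^{a+1}$. So $E_{\bar\mu}(\tilde\phi^{1/2}-\hat\phi_1^{1/2})^2\le D_a$. Since $v<J'(\rho_1)$, we obtain
$$\partial_t\mathcal A\ge\frac v{J'(\rho_1)}\mathcal Q_1-\mathcal Q_2-CD_a .$$

Let $\zeta$ be a smooth probability density supported in $(1,2)$, and set
$$\bar{\mathcal A}(t)=\ell_1^{-2}\sum_{a,a'}\zeta\Big(\frac{vt-a}{\ell_1}\Big)\zeta\Big(\frac{a'-vt}{\ell_1}\Big)\mathcal A(a,a').$$
The motion of the weights adds $v(\nabla_2-\nabla_1)+O(\ell_1^{-2})$ inside the average. We have $\nabla_2\ge0$ and $v>J'(\rho_2)$. By Proposition 5, for some $\gamma>0$ we have $D(t)\le n^{-\gamma}$ outside a set of times of measure $n^{1-\gamma}$. Lemma 7 therefore gives
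$$\bar{\mathcal A}(t)\ge\bar{\mathcal A}(0)-Cn^{1-c}/\ell_1-Cn/\ell_1^2,$$
with $c$ independent of $c_1$. At time $0$, admissibility gives $f\equiv1$. For small $c_1$ it follows that some pair of cuts has $\mathcal A=1-o(1)$, which proves the claim. ∎

Blocking two sites for a short time now makes the law admissible again.

**Proposition 8.** *For every admissible $\pi$ there are an admissible $\pi'$ and a time $T=o(n)$ with the following property. If jumps out of two suitable sites at $vn+o(n)$ are suppressed during $[n-T,n]$, then the law at time $n$ is within $o(1)$ in total variation of $\nu^{vn}$ with the window law around $vn$ replaced by $\pi'$.*

*Proof.* Let $T=C\ell_1$, and let $a,a'=v(n-T)\mp2\ell_1$. Block the sites $a$ and $a'-1$. The parts $x\le a$, $a<x<a'$ and $x\ge a'$ then evolve independently. Let $B$ be the number of particles in the middle part.

By Proposition 6 we may assume that, at time $n-T$, the outer parts are in equilibrium and $B\bmod W$ is uniform, all three being independent. Conservation of mass gives $B=\mathrm{const}+U+O_P(\sqrt n)$, where $U$ is the initial uniform variable on $\{0,\dots,W-1\}$. Since $W\gg\sqrt n$, $B$ is with high probability a fixed function of $B\bmod W$. At time $n$ the three parts are as follows.

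- In the middle part, all $B\le C\ell_1$ particles sit on $a'-1$ with high probability, by (P4).
- The sites $x<a$ are in equilibrium and independent of $\eta_a$, by (P2).
- The right part is a stationary system conditioned to have no input. Its density with respect to equilibrium is $e^{\phi_2T}\,\mathbb P^*_\eta(\text{no exit by time }T)$. By (P1), this depends only on the first $\kappa T$ sites, up to an error $e^{-2T}$.

So outside a window of radius $\ell'=C\ell_1$ around $vn$, the law is asymptotically $\nu^{vn}$ and independent of the window. The particle number in the window is asymptotically uniform modulo $W$. By conservation of mass it equals $(\rho_1+\rho_2)\ell'+U+O_P(\sqrt n)$. Hence the window law is within $o(1)$ of an admissible one. ∎

### 3.5 Realization of travelling waves

We prove the lower bound of Theorem 1 for $\theta<\theta_c$. Choose an integer $L_1$ with
$$\rho_1L_1+\rho_2(L-L_1)+W=N+O(1).\tag{14}$$
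Here $n$ is asymptotically a small multiple of $L$, so that $L_1$ and $L-L_1$ exceed $4m$.

Fix a number of steps $S$. Iterating Proposition 8 gives admissible laws $\pi_0,\dots,\pi_S$. Let $Z_i\le e^{o(n)}$ be the product of the initial density $g_i$ of $\pi_i$ and the Girsanov density of the blocking that leads to $\pi_{i+1}$.

Let $\nu_{s,s'}$ be the product law on the ring with fugacity $\phi_1$ on $(s,s']$ and $\phi_2$ elsewhere. Put $s_i=ivn$ and $s_i'=L_1+ivn$. Let $\Pi_i$ be $\nu_{s_i,s_i'}$ with $\pi_i$ inserted around $s_i'$ and the mirror image of $\pi_{S-i}$ inserted around $s_i$. On paths of duration $n$ define
$$\mathbb Q_i=\mathcal Z_i\,\mathbb P_{\nu_{s_{i+1},s_i'}},\qquad\mathcal Z_i=Z_i\,Z^*_{S-1-i}\,e^{(\phi_2-\phi_1)n-\theta Y_{s_{i+1}}(n)} .$$
Here $Z_i$ is centred at the bond $s_i'$. The factor $Z^*_{S-1-i}$ is evaluated on the path reversed in time and reflected about the bond $s_{i+1}$.

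*The marginals of $\mathbb Q_i$.* The factor $Z_i$ inserts $\pi_i$ and blocks two sites far from $s_{i+1}$. By (P1), the expectation of the other two factors given $\eta(0)$ is within $e^{-n}$ of its value on the mirrored segment around $s_{i+1}$. By (12), that value is the density of the final law in Proposition 8. So, up to $e^{-n}$ in total variation, the initial marginal of $\mathbb Q_i$ is the product of $\pi_i$ and a law within $o(1)$ of the remaining marginal of $\Pi_i$.

The final marginal follows by symmetry. With $s=s_{i+1}$ and $s'=s_i'$,
$$\sum_{s<x\le s'}\eta_x(0)+Y_s(n)=\sum_{s<x\le s'}\eta_x(n)+Y_{s'}(n).$$
The stationary process is invariant under time reversal combined with reflection. This operation therefore maps $\mathbb Q_i$ to a translate of $\mathbb Q_{S-1-i}$. So the final marginal of $\mathbb Q_i$ approximates $\Pi_{i+1}$ in the same sense.

*Fixing the particle number.* Multiply $\mathbb Q_i$ and $\Pi_i$ by $W1\{\sum_x\eta_x=N\}$, and call the results $\mathbb Q_i^N$ and $\Pi_i^N$. This does not increase the distance between two laws that share an independent window whose particle number is uniform on $W$ values. By (14), $\Pi_i^N$ has mass $1-o(1)$. So the initial and final marginals of $\mathbb Q_i^N$ are within $o(1)$ of $\Pi_i^N$ and $\Pi_{i+1}^N$.

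*Concatenation.* Start from the normalized $\Pi_0^N$, and use the path law $\mathcal Z_i\mathbb P_\eta/\mathbb E_\eta\mathcal Z_i$ in step $i$ (or $\mathbb P_\eta$ if the denominator vanishes). By induction, the $i$-th piece has law within $o(1)$ of $\mathbb Q_i^N$. Outside a set of $\mathbb Q_i$-measure $n^{-2}$,
$$\mathbb E_\eta\mathcal Z_i\ge n^{-2}\,\frac{\nu_{s_i,s_i'}(\eta)}{\nu_{s_{i+1},s_i'}(\eta)}=n^{-2}\exp\Big\{-\theta\sum_{s_i<x\le s_{i+1}}(\eta_x-\rho)\Big\}.$$
Define heights on $\mathbb Z$ by $H_0=Y_0$ and $H_{x-1}-H_x=\eta_x-\rho$. With high probability, the logarithmic density of step $i$ is then at most
$$(\phi_2-\phi_1)n-\theta\big[H_{s_{i+1}}((i+1)n)-H_{s_i}(in)\big]+o(n).$$
These terms telescope. For large $L$ we have $|H_{s_S}-H_0|\le CL$, with $C$ independent of $S$. Hence for some $\eta$,
$$\mathbb E_\eta\,e^{-\theta Y_0(Sn)}\ge e^{-(\phi_2-\phi_1)Sn-CL}.\tag{15}$$

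Finally, if site $0$ is blocked, it collects all particles within time $CL$ by (P4). The blocking has density at most $e^{CL}$. Combine this with its time reversal. Any configuration then leads to any other at a fixed time $t_0=CL$, with $Y_0\le N$ and with probability at least $e^{-CL}$.

Supermultiplicativity gives $\mathbb E_\eta[e^{-\theta Y_0(t)};\eta(t)=\eta]\le e^{t\lambda^L(\theta)}$. So (15) implies
$$(Sn+t_0)\,\lambda^L(\theta)\ge-(\phi_2-\phi_1)Sn-CL .$$
Letting $L\to\infty$ and then $S\to\infty$ completes the proof of Theorem 1 under (A). ∎

## 4 Large deviation results for different models

### 4.1 Constant rates and an explicit family

For $u(k)=k/(k+s-1)$ with $s>0$ we have $z(\phi)=(1-\phi)^{-s}$, and (A) holds. Solving (2) gives
$$\lim_{L\to\infty}\lambda^L(\theta)=-\frac{(1-e^{-\theta})(1-e^{-\theta\rho/s})}{1-e^{-\theta(1+\rho/s)}} .$$
For $s=1$ the rates are constant, and this is the known TASEP formula [3, 4, 13]. For $s<1$ the process is not attractive.

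### 4.2 Unbounded rates

Under (B) we have $\theta_c=\infty$, so $I=E_{tw}$. For the sublinear rates of Section 2.3, $\ln z(\phi)/\phi\to\infty$, and hence $j_{min}=0$.

For $u(k)=k+d$ we have $\ln z(\phi)=\phi-d\ln\phi+O(1)$. Thus $\phi_2-\phi_1=\theta\rho+d\ln\theta+O(1)$ as $\theta\to\infty$. It follows that $j_{min}=\rho$, and that $I^L(j)\to\infty$ for all $j\le\rho$.

### 4.3 Condensing TAZRP

Let $u(k)=1+b/k$. Then $z(1)=b/(b-1)$ is finite for $b>1$, whereas $\rho_c=1/(b-2)$ is finite only for $b>2$. For $b>1$ and $\rho<\rho_c$, the current $j_*$ is the unique root in $(0,1)$ of
$$z(j)\,j^{-\rho}=\frac b{b-1}.$$
There are four regimes.

| Parameters | Rate function | Limit of $\lambda^L$ on $\theta>0$ |
|---|---|---|
| $b\le1$ | $E_{tw}$ | analytic |
| $1<b\le2$ | (3) with $j^B=j_*$ | differentiable, not analytic at $\theta_c$ |
| $b>2$, $\rho<\rho_c$ | (3) with $j^B>j_*$ | kink at $\theta_c$ |
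| $b>2$, $\rho\ge\rho_c$ | $E_c$ | $e^{-\theta}-1$ |

The third row is the transition predicted in [1]. Its affine part always ends where the optimal pair reaches $\phi_2=1$. In [1] this coincidence was reported to depend on the parameters.

The second row is a new, continuous transition. Here $\rho_c=\infty$, so there is no stationary condensation. Nevertheless, a static condensate is optimal on the whole interval $0<j\le j_*$. The first inequality of Section 3.1 is then strict for every pair with $\phi'<1$, so every travelling wave of finite density costs more.

## 5 Conclusion and Outlook

For the two classes (A) and (B), which contain all examples of [1], the lower current deviations are determined by the partition function through (2). Travelling waves are optimal for $\theta<\theta_c$ and condensed states for $\theta\ge\theta_c$. Below the critical density, a transition between them exists if and only if $z(\phi_c)<\infty$. It is of first order if and only if $\rho_c<\infty$.

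We have identified the optimal cost and strategies that attain it. We have not proved that the conditioned process concentrates on these profiles. Non-concave fluxes and unbounded rates outside (B) are not covered. It would also be interesting to extend the weighted entropy to the partially asymmetric systems of [2].

## Appendix

### A.1 Standard facts

**(P1) Finite speed.** For bounded rates there is $\kappa$ with the following property. Two systems with the same rates and initial data on $(x-\kappa t,x']$ can be coupled to agree on $[x,x']$ during $[0,t]$ with probability at least $1-e^{-3t}$, whatever happens further left. This holds because discrepancies advance at most as fast as a Poisson process of rate $\sup u$.

**(P2) Burke's theorem** [21]. An open segment with Poisson input of rate $\phi<\phi_c$ is stationary under the product of the $\nu_\phi$. Its time reversal is its mirror image. Its output is Poisson, and the past output is independent of the present configuration.

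**(P3) Comparison** (see e.g. [22]). Define heights by $\mathsf H_{x-1}-\mathsf H_x=\eta_x$. Let $\mathsf H_x$ increase at those points $(t,y)$ of a unit Poisson process on $\mathbb R_+^2$ that satisfy $y\le u(\eta_x)$. Suppose $\tilde u\le u$ and one of the two is non-decreasing. Then $\tilde{\mathsf H}\le\mathsf H$ persists if it holds initially and at the left boundary.

**(P4) Emptying.** Suppose $\inf_{k\ge1}u(k)>0$. Then $\ell$ sites with at most $C_0\ell$ particles and no input are empty at time $C\ell$, with probability tending to $1$. By (P3) this reduces to constant rates, where it is the linear bound on last-passage times.

### A.2 Local equilibrium estimates

Assume (A) with $\phi_c=1$. For a law $\mu$ on configurations define
$$\mu^x(\xi)=u(\xi_x+1)\,\mu(\xi+\delta_x),\qquad D_x=\sum_\xi\Big(\sqrt{\mu^x(\xi)}-\sqrt{\mu^{x+1}(\xi)}\Big)^2 .$$
If there is a label, it is held fixed in these formulas and summed over. Let $D_{x,y}$ be $|x-y|$ times the sum of the $D_z$ over the bonds between $x$ and $y$. The triangle inequality gives $\|\sqrt{\mu^x}-\sqrt{\mu^y}\|_2^2\le D_{x,y}$. By Cauchy–Schwarz,
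$$|\mu^x(f)-\mu^y(f)|^2\le2D_{x,y}\big(\mu^x(f^2)+\mu^y(f^2)\big).\tag{E1}$$
Let $\mathcal G$ be a $\sigma$-field that is unaffected by moving particles between $x$ and $y$. Hellinger distance decreases when passing to marginals, so
$$E\big(E[u(\eta_x)-u(\eta_y)|\mathcal G]\big)^2\le CD_{x,y}.\tag{E2}$$

Now let $x,y$ be neighbours. Let $P$ be the law of $\eta_x$ given $\mathcal G$, with mean rate $\hat\phi$, and let $\hat\phi'=E[u(\eta_y)|\mathcal G,\eta_x]$. On each atom of $\mathcal G$, the marginals of $\mu^x$ and $\mu^y$ in $\xi_x$ are the probability of the atom times $u(k+1)P(k+1)$ and $\hat\phi'(k)P(k)$. Hence for $B\in\mathcal G$,
$$E[\mathcal I(P);B]\le2D_{x,y}+2E\big[(\hat\phi'^{1/2}-\hat\phi^{1/2})^2;B\big].\tag{E3}$$

Finally, uniformly in $\hat\phi\le1-\epsilon$,
$$\big\|\sqrt P-\sqrt{\nu_{\hat\phi}}\big\|_2^2\le C\,\mathcal I(P).\tag{E4}$$
To see this, write $\sqrt{P(k+1)}=(\hat\phi/u(k+1))^{1/2}\sqrt{P(k)}+e_k$, where $\|e\|_2^2\le C\mathcal I$. Products of consecutive coefficients decay geometrically. By Young's inequality, $\sqrt P$ is within $C\sqrt{\mathcal I}$ of a multiple of $\sqrt{\nu_{\hat\phi}}$. Both are unit vectors, which gives (E4).

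### A.3 Proof of Lemma 7

Move one cut site by site towards the shock. This gives $\sigma$-fields $\mathcal G_0\subset\dots\subset\mathcal G_r$ with $r\le n$, and densities $f_k$ that form a $\nu$-martingale. Let $\phi$ be the fugacity on that side, and write $E=E_{\bar\mu}$. Let $P_k$ be the law of the next site given $\mathcal G_k$, with mean rate $\hat\phi_k$. Put $X_k=\hat\phi_k-\phi$ and $\mathsf d_k=1-\sum\sqrt{P_k\nu_\phi}$. The two quantities to compare are
$$\nabla=E\big[f_k^{-1/2}\mathsf d_k\big],\qquad\mathcal Q=E\big[f_k^{-1/2}\tfrac12(\hat\phi_k^{1/2}-\phi^{1/2})^2\big].$$
Since $u$ is bounded, $X_k^2\le C\mathsf d_k$. The $\nabla$ sum to at most $1$, which proves the first claim.

*The conditional rate is close to a block average.* Let $K=n^{\gamma/4}$, and fix an integer $p\ge8/\gamma$. Let $\bar u_k$ be the average of $u$ over the $K$ observed sites next to the cut. Let $\Theta$ be the average over the next $K$ sites, minus $\bar u_k$. Put $\tilde\Theta=|\Theta|+1/K$, and let $D^{(k)}$ be the sum of the $D_x$ over these $2K$ sites. Apply (E1) to $\Theta^{2p-1}$ and average over the two blocks:
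$$E\Theta^{2p}\le\frac CKE\tilde\Theta^{2p-2}+C\big(KD^{(k)}E\tilde\Theta^{2p}\big)^{1/2}.$$
So $E\Theta^{2p}\le C(K^{-p}+KD^{(k)})$. Together with (E2), this gives $\sum_kE|\hat\phi_k-\bar u_k|^{2p}\le Cn^{-\gamma/2}$. With $\delta=n^{-\gamma/(8p)}$ we obtain
$$\sum_k\bar\mu\big(|\hat\phi_k-\bar u_k|>\delta\big)\le Cn^{-\gamma/4}\le C\delta^2.\tag{16}$$

*Stopping.* Let $\tau$ be the first $k$ with $f_k>1/\delta$ or $|\bar u_k-\phi|>\delta$, and $\tau=r$ if there is none. The inequalities of Doob and Hoeffding give $\nu(\tau<r)\le2\delta$. So the indices $k\ge\tau$ contribute at most $CE_\nu[\sqrt{f_\tau};\tau<r]\le C\sqrt\delta$ to both sums.

Before $\tau$ we have $E\sum_{k<\tau}X_k^2\le C\delta^{-1/2}$. By (16) and $|\bar u_{k+1}-\bar u_k|\le C/K$, we also have $E[X_\tau^2;\tau\ge1]\le C\delta^2$. By (E2), the drifts $e_k=E[X_{k+1}-X_k|\mathcal G_k]$ satisfy $\sum_kEe_k^2\le Cn^{-\gamma}$. Therefore
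$$E\sum_{k<\tau}(X_{k+1}-X_k)^2=E[X_\tau^2-X_0^2]-2E\sum_{k<\tau}X_ke_k\le C\delta^2 .$$

*Conclusion.* Call $k$ good if $k<\tau$ and $|X_k|\le2\delta$. By (16), the other indices $k<\tau$ contribute $O(\delta^2)$. By (E3), $E\sum_{\text{good}}\mathcal I(P_k)\le C\delta^2$. Taylor expansion gives
$$1-\sum\sqrt{\nu_{\hat\phi}\,\nu_\phi}=\tfrac12R'(\phi)\big(\hat\phi^{1/2}-\phi^{1/2}\big)^2\big(1+O(|\hat\phi-\phi|)\big).$$
Combined with (E4), this shows for good $k$ that
$$\Big|\tfrac12\big(\hat\phi_k^{1/2}-\phi^{1/2}\big)^2-J'(R(\phi))\,\mathsf d_k\Big|\le C\big(\delta\,\mathsf d_k+\mathcal I(P_k)/\delta\big).$$
Multiply by $f_k^{-1/2}\le\sqrt2$ and sum. The total error is $O(\sqrt\delta)$. ∎

### A.4 Non-decreasing rates

Assume (B). For large $K$ the rates $u^K(k)=u(k\wedge K)$ satisfy both (A) and (B). Their partition functions decrease to $z$, so their fluxes and the fugacities (2) converge. By (P3), $\lambda^L(\theta)$ is at most its value for $u^K$. Letting $K\to\infty$ proves the upper bound.

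For the lower bound, let $y=vn=\lfloor L/2\rfloor$, $l_i(x,t)=\phi_it-\rho_ix$ and $l=\max(l_1,l_2)$. Run the segment $(0,y]$ for time $n$, starting from $\nu_{\phi_2}$ with input rate $\phi_1$. With high probability its heights are $\min(l_1,l_2)+o(L)$. The upper estimate follows by comparison with two stationary systems. The lower estimate follows by comparison with $u^K$, using (13) at the densities $\rho_1,\rho_2$ and letting $K\to\infty$.

Formula (12) also holds on this segment. Apply it to this event and reflect. We find initial and left boundary data, within $o(L)$ of $l$, for which
$$\mathcal E_1=\{\mathsf H\le l+o(L)\text{ on }[0,y]\times[0,n]\}$$
has probability at least $\exp\{-(\phi_2-\phi_1-\theta j_\theta)n-o(L)\}$.

Drive this segment and two further systems by the Poisson points of the ring. The first is a ring at density $\rho_2$, lifted periodically to $\mathbb Z$. The second is the segment $(y,y+L]$ at density $\rho_1$. Fix typical stationary initial and boundary data for both. Then, with probability at least $1/2$, they stay below $l_2+o(L)$ on $[-L,0]$ and below $l_1+o(L)$ on $[y,y+L]$, respectively. Call this event $\mathcal E_2$. Both events are decreasing in the Poisson points, so the Harris inequality [23] gives $\mathbb P(\mathcal E_1\cap\mathcal E_2)\ge\mathbb P(\mathcal E_1)/2$.

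Suppose the lifted heights of the original ring start below $l(\cdot,0)$. Apply (P3) successively on $x\le0$, on $(0,y]$ and on $(y,y+L]$. On $\mathcal E_1\cap\mathcal E_2$, the heights at time $n$ are below $l(\cdot,n)+o(L)$ on $[-L,y+L]$. Since $\rho_1<N/L<\rho_2$, periodicity extends this to all of $\mathbb Z$.

Now $l(x,n)=l(x-y,0)+j_\theta n-\rho y$, so the step can be iterated. For every $S$, the event $Y_0(Sn)\le S(j_\theta n+o(L))+CL$ has probability at least $\mathbb P(\mathcal E_1\cap\mathcal E_2)^S$. Letting $S\to\infty$ and then $L\to\infty$ gives $\liminf\lambda^L(\theta)\ge\phi_1-\phi_2$. ∎

## References

1. P. Chleboun, S. Grosskinsky and A. Pizzoferrato. Lower current large deviations for zero-range processes on a ring. arXiv:1611.03729, 2016.
2. P. Chleboun, S. Grosskinsky and A. Pizzoferrato. Current large deviations for partially asymmetric particle systems on a ring. arXiv:1804.07844, 2018.
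3. B. Derrida and J. L. Lebowitz. Exact large deviation function in the asymmetric exclusion process. *Phys. Rev. Lett.* 80:209, 1998.
4. B. Derrida and C. Appert. Universal large-deviation function of the Kardar–Parisi–Zhang equation in one dimension. *J. Stat. Phys.* 94:1, 1999.
5. A. Trofimova and L. Xu. Scaling properties of current fluctuations in periodic TASEP. arXiv:2507.17750, 2025.
6. A. M. Povolotsky. Bethe ansatz solution of zero-range process with nonuniform stationary state. arXiv:cond-mat/0401249, 2004.
7. A. A. Trofimova and A. M. Povolotsky. Current statistics in the q-boson zero range process. arXiv:2002.03367, 2020.
8. R. J. Harris, A. Rákos and G. M. Schütz. Current fluctuations in the zero-range process with open boundaries. *J. Stat. Mech.* P08003, 2005.
9. L. H. Jensen. *Large deviations of the asymmetric simple exclusion process in one dimension.* PhD thesis, 2000.
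10. S. R. S. Varadhan. Large deviations for the asymmetric simple exclusion process. *Adv. Stud. Pure Math.* 39:1–27, 2004.
11. Y. Vilensky. *Large deviation lower bounds for the totally asymmetric simple exclusion process.* PhD thesis, 2008.
12. J. Quastel and L.-C. Tsai. Hydrodynamic large deviations of TASEP. arXiv:2104.04444, 2021.
13. T. Bodineau and B. Derrida. Distribution of current in nonequilibrium diffusive systems and phase transitions. *Phys. Rev. E* 72:066110, 2005.
14. F. Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$. *Commun. Math. Phys.* 140:417, 1991.
15. E. Kosygina. The behavior of the specific entropy in the hydrodynamic scaling limit. *Ann. Probab.* 29:1086, 2001.
16. J. Fritz and B. Tóth. Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas. *Commun. Math. Phys.* 249:1, 2004.
17. F. Golse and B. Perthame. Optimal regularizing effect for scalar conservation laws. *Rev. Mat. Iberoam.* 29:1477, 2013.
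18. M. Balázs and T. Seppäläinen. A convexity property of expectations under exponential weights. arXiv:0707.4273, 2007.
19. T. Kaluza. Über die Koeffizienten reziproker Potenzreihen. *Math. Z.* 28:161, 1928.
20. E. Emrah, C. Janjigian and T. Seppäläinen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285, 2020.
21. F. P. Kelly. *Reversibility and Stochastic Networks.* Wiley, 1979.
22. C. Kipnis and C. Landim. *Scaling Limits of Interacting Particle Systems.* Springer, 1999.
23. G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
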